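# Robin–Robin iteration for the Stokes–Darcy problem: a parameter-independent rate, and the sharp rate of the classical method

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Robin–Robin domain decomposition for Zhao's mixed DG discretization of the Stokes–Darcy problem, in two and three dimensions. Let $\mu$ be the viscosity and $K$ the conductivity. The known mesh-independent contraction factor is at best $1-O((\mu K)^{1/2})$. We show that the best mesh-independent factor of the same algorithm is $1-\Theta((\mu K)^{1/4})$. We also show that two cheap changes, averaging the iterates and correcting one scalar, remove the degeneration. The rate is then independent of the mesh size, viscosity, friction coefficient and conductivity, including arbitrarily large jumps of the conductivity.

## 1. Introduction

The Robin–Robin method solves one Stokes problem and one Darcy problem per step, with Robin parameters $\delta_f$ and $\delta_p$. In applications $\mu K$, the intrinsic permeability in units of the squared domain size, is very small.

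**Known results.** Robin–Robin methods for this problem go back to Discacciati, Quarteroni and Valli [3]. Chen, Gunzburger, Hua and Wang [2] proved mesh-independent geometric convergence of the parallel iteration considered here. Zhao [1, Theorem 5.1] treats a mixed DG scheme. That theorem gives the factor $1-O(h)$ if $\delta_f=\delta_p$, and the factor $r=\delta_f/\delta_p$ per two steps if
$$0<\delta_p-\delta_f\le C\mu,\qquad \delta_f^{-1}-\delta_p^{-1}\le CK .$$
(We quote the second condition as it is used in the proof there.) Multiplying the two conditions gives $1-r\le C(\mu K)^{1/2}$. The case $\delta_f>\delta_p$ is studied in [4].

Optimized parameters have been derived by modal analysis in model geometries [5, 7, 8]; see [6] for its limitations. The optimization in [5] is restricted to the curve $\delta_f\delta_p=2\mu/K$, on which the best factor as $h\to0$ is again $1-\Theta((\mu K)^{1/2})$.

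Parameter-robust bounds are known for other solvers, namely an interface method with fractional operators [9] and monolithic preconditioners [10–12]. The most recent of these, [11, 12], assume constant permeability, and [12] also restricts the friction coefficient.

**New results.** The table gives the number of steps per digit of accuracy, uniformly in $h$.

| Method | Steps per digit |
|---|---|
| Classical iteration, bounds of [1, 2] | $O((\mu K)^{-1/2})$ |
| Same iteration, new parameters (Theorem 2) | $\Theta((\mu K)^{-1/4})$, which is optimal |
| Averaged iteration (Theorem 1) | $O(1)$, also for high-contrast $K$ |

The interface may have corners, and the meshes need not be quasi-uniform. To my knowledge, Theorem 1 is the first parameter-independent rate proved for a Stokes–Darcy Robin–Robin method on general domains.

The key is Proposition 4, a uniform comparison of the two Robin solution operators, which need not commute. Averaging is the Douglas–Rachford idea [13], and relaxed Robin–Robin methods appear in [3, 14]. The scalar correction is analogous to the deflation in [11].

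## 2. Setting and statements

### Geometry and coefficients

Let $\Omega_S,\Omega_D\subset\mathbb R^d$, $d\in\{2,3\}$, be disjoint connected Lipschitz polytopes with interface $\Gamma$. The sets $\Gamma_S=\partial\Omega_S\setminus\Gamma$ and $\Gamma_D=\partial\Omega_D\setminus\Gamma$ have positive measure. On $\Gamma$, $v_n$ and $v_t$ denote the normal and tangential parts of $v$, with the normal $n$ pointing out of $\Omega_S$.

The viscosity $\mu$ and the friction coefficient $G$ are positive constants. The conductivity $K$ is a bounded, symmetric, uniformly positive definite matrix field.

The interface is partitioned into finitely many flat Lipschitz patches $\Gamma_j$. For each $j$ we assume that there are a Lipschitz polytope $\omega_j\subset\Omega_D$ with $\Gamma_j\subset\partial\omega_j$ and a number $\kappa_j>0$ such that
$$\beta^{-1}\kappa_jI\le K\le\beta\kappa_jI\quad\text{on }\omega_j .$$
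The numbers $\kappa_j$, and the values of $K$ outside the $\omega_j$, are unrestricted. Piecewise constant conductivities with arbitrary jumps are therefore covered with $\beta=1$. For constant scalar $K$ we take $\omega_j=\Omega_D$ and $\kappa_j=K$.

### The scheme of [1]

Both domains carry shape-regular simplicial meshes that match on $\Gamma$ and resolve all $\Gamma_j$ and $\omega_j$. We assume that each Stokes simplex has at most one face on $\partial\Omega_S$. This can always be arranged by splitting a simplex at its barycentre.

Each Darcy simplex is split at its barycentre into $d+1$ subsimplices. The old faces are called *primal* and the new ones *dual*. For $k\ge1$ the spaces are:

- $\Sigma_h$: symmetric piecewise $\mathbb P_{k-1}$ tensors on $\Omega_S$;
- $U_h^S$: piecewise $\mathbb P_k$ vectors on $\Omega_S$ that vanish on $\Gamma_S$;
- $U_h^D$: piecewise $\mathbb P_k$ vectors on the Darcy submesh, with normal component continuous across dual faces;
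- $Y_h$: piecewise $\mathbb P_k$ functions on the submesh, continuous across primal faces and zero on $\Gamma_D$;
- $\Lambda_h$: discontinuous piecewise $\mathbb P_k$ functions on $\Gamma$, with $L^2$ projection $\pi$.

With $[\cdot]$ and $\{\cdot\}$ denoting jump and average, and sums taken over interior faces, put
$$b_S(w,v)=(w,\varepsilon_h(v))-\sum_e(\{wn\},[v])_e,\qquad J(u,v)=\sum_eh_e^{-1}([u],[v])_e,$$
$$b_D(z,q)=\sum_{e\text{ dual}}(z\cdot n,[q])_e-(z,\nabla_hq).$$
The scheme seeks $(\sigma,u,u_D,p)\in\Sigma_h\times U_h^S\times U_h^D\times Y_h$ such that, for all test functions,
$$((2\mu)^{-1}\operatorname{dev}\sigma,w)=b_S(w,u),\qquad b_S(\sigma,v)+\gamma J(u,v)+G^{-1}(u_t,v_t)_\Gamma+(p,v_n)_\Gamma=(f_S,v),$$
$$(K^{-1}u_D,z)=b_D(z,p),\qquad b_D(u_D,q)-(u_n,q)_\Gamma=(f_D,q).$$
We write the free penalty parameter as $\gamma=\gamma_0\mu$.

**Constants.** All constants, including those in $\lesssim$ and $\simeq$, depend only on the geometry, the shape regularity, $k$, $\beta$ and $\gamma_0$.

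We now eliminate $\sigma$ and $u_D$. Define $\mathcal Ev\in\Sigma_h$ by $(\mathcal Ev,w)=b_S(w,v)$, and $\mathcal Uq\in U_h^D$ by $(K^{-1}\mathcal Uq,z)=b_D(z,q)$. Set
$$Z_h=\{v\in U_h^S:\operatorname{tr}\mathcal Ev=0\},\qquad a_D(p,q)=(K^{-1}\mathcal Up,\mathcal Uq),$$
$$a_S(u,v)=2\mu(\mathcal Eu,\mathcal Ev)+\gamma J(u,v)+G^{-1}(u_t,v_t)_\Gamma .$$
Then $\operatorname{dev}\sigma=2\mu\mathcal Eu$ and $u_D=\mathcal Up$, and $(u,p)\in Z_h\times Y_h$ solves
$$a_S(u,v)+(p,v_n)_\Gamma=(f_S,v),\qquad a_D(p,q)-(u_n,q)_\Gamma=(f_D,q)$$
for all $(v,q)\in Z_h\times Y_h$. The trace of $\sigma$ is the Lagrange multiplier for the constraint $u\in Z_h$.

### The iterations

Given $g_S^m,g_D^m\in\Lambda_h$, the Robin subproblems on $Z_h$ and $Y_h$ are
$$
\begin{aligned}
a_S(u^m,v)+(\delta_fu_n^m,v_n)_\Gamma&=(f_S,v)-(g_S^m,v_n)_\Gamma,\\
a_D(p^m,q)+(\delta_p^{-1}p^m,q)_\Gamma&=(f_D,q)+(\delta_p^{-1}g_D^m,q)_\Gamma .
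\end{aligned}\tag{1}
$$
The **classical iteration**, Algorithm DDM of [1], sets $r=\delta_f/\delta_p$ and
$$g_S^{m+1}=(1+r)p^m-rg_D^m,\qquad g_D^{m+1}=g_S^m+(\delta_f+\delta_p)u_n^m .$$

The **averaged iteration** uses $\delta_f=\delta_p=\delta$, where
$$\delta|_{\Gamma_j}=\delta_j:=\max\{\mu,\sqrt{\mu/\kappa_j}\}.\tag{2}$$
Each step has two parts.

1. Solve (1) with $g_D^m$ replaced by $\hat g_D^m=g_D^m+c^m$. The number $c^m$ is determined by $\int_\Gamma\delta^{-1}(p^m-\hat g_D^m)=0$.
2. Set
$$g_S^{m+1}=\tfrac12g_S^m+\tfrac12(2p^m-\hat g_D^m),\qquad g_D^{m+1}=\tfrac12\hat g_D^m+\tfrac12(g_S^m+2\delta u_n^m).$$

The condition on $c^m$ says that the net flux through $\Gamma$ is zero. By linearity, it needs only one precomputed Darcy solve with datum $1$. So each step still costs one Stokes solve and one Darcy solve, performed in parallel.

The exact data are $g_S=p-\delta_fu_n$ and $g_D=p+\delta_pu_n$. Put $\eta_i^m=g_i-g_i^m$ for $i=S,D$, and
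$$\mathrm{Err}^m=a_S(u-u^m,u-u^m)+a_D(p-p^m,p-p^m).$$
This controls the errors in the deviatoric stress, the Darcy velocity and the broken $H^1$ norm of the Stokes velocity, as in [1].

Write $\|\cdot\|_\Gamma$ for the $L^2(\Gamma)$ norm, and define
$$\langle x,y\rangle=\int_\Gamma\delta^{-1}xy,\qquad \|x\|_\delta^2=\langle x,x\rangle,\qquad |\eta|_\delta^2=\sum_{i=S,D}\ \min_{c\in\mathbb R}\|\eta_i-c\|_\delta^2 .$$

**Theorem 1.** *There is a constant $\rho<1$ such that, for all $\mu$, $G$, $K$ and meshes as above, the averaged iteration satisfies*
$$|\eta^{m+1}|_\delta\le\rho\,|\eta^m|_\delta,\qquad \mathrm{Err}^m\le\tfrac14\rho^{2m}|\eta^0|_\delta^2 .$$

For constant scalar $K$, fix a constant $c_P\in(0,1]$ such that $c_PK\|q\|_\Gamma^2\le a_D(q,q)$ on $Y_h$. It exists by Lemma 3.

**Theorem 2.** *Let $K$ be a constant scalar and $\epsilon=(\mu K)^{1/4}\le1$. There are constants $c,M>0$ such that the classical iteration has the following properties.*

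*(a) If $\delta_p=\epsilon/K$ and $\delta_f=\delta_p/(1+c_P\epsilon)$, then on every mesh*
$$\|\eta_i^{m+2}\|_\Gamma\le(1-c\epsilon)\|\eta_i^m\|_\Gamma\quad(i=S,D),\qquad \mathrm{Err}^m\le\frac{\|\eta_S^m\|_\Gamma^2}{4\delta_f}+\frac{\|\eta_D^m\|_\Gamma^2}{4\delta_p}.$$

*(b) For any numbers $\delta_f,\delta_p>0$ independent of $h$, the spectral radius $\varrho_h$ of the map $\eta_S^m\mapsto\eta_S^{m+2}$ satisfies*
$$\liminf_{h\to0}\varrho_h\ge1-M\epsilon .$$

## 3. Traces and extensions

Let $\|\cdot\|_j$ be the $L^2(\Gamma_j)$ norm and $|\cdot|_j$ the Slobodeckij $H^{1/2}(\Gamma_j)$ seminorm. Put
$$X_j=H^{1/2}_{00}(\Gamma_j)=[L^2(\Gamma_j),H_0^1(\Gamma_j)]_{1/2},\qquad X=\prod_jX_j,\qquad \widetilde X=\prod_jH^{1/2}(\Gamma_j).$$

We use the trace theorem and the following standard facts.

- Extension by zero maps $X_j$ boundedly into $H^{1/2}(\partial\Omega_S)$ and $H^{1/2}(\partial\omega_j)$ [15].
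- Data in $H^{1/2}(\partial\Omega_S)^d$ with zero net flux have a bounded divergence-free $H^1$ extension [16].
- $[L^2,X_j]_{1/2}=H^{1/4}(\Gamma_j)=[L^2,H^{1/2}(\Gamma_j)]_{1/2}$, with equivalent norms [15].

The last fact, the $K$-functional bound and the interpolation inequality give, for $\phi\in H^{1/2}(\Gamma_j)$ and $\tau>0$,
$$\min_{\psi\in X_j}\big(\|\phi-\psi\|_j^2+\tau\|\psi\|_{X_j}^2\big)\lesssim\tau^{1/2}\|\phi\|_{H^{1/4}(\Gamma_j)}^2\lesssim\tau^{1/2}\|\phi\|_j\|\phi\|_{H^{1/2}(\Gamma_j)} .\tag{3}$$

**Lemma 3.**

*(a) The forms $a_S$ and $a_D$ are positive definite. For $v\in Z_h$ we have $\int_\Gamma v_n=0$ and $\mu\|v_n\|_\Gamma^2\lesssim a_S(v,v)$. If $K$ is a constant scalar, then $K\|q\|_\Gamma^2\lesssim a_D(q,q)$ for $q\in Y_h$.*

*(b) For $v\in Z_h$ there is $\phi\in\widetilde X$ such that, for all $j$,*
$$\pi\phi=v_n,\qquad\|\phi\|_j\lesssim\|v_n\|_j,\qquad\mu|\phi|_j^2\lesssim a_S(v,v).$$
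*For $q\in Y_h$ and $c\in\mathbb R$ there is $\phi\in\widetilde X$ such that, for all $j$,*
$$\pi\phi=q|_\Gamma-c,\qquad\|\phi\|_j\lesssim\|q-c\|_j,\qquad\kappa_j|\phi|_j^2\lesssim a_D(q,q).$$

*(c) For $\psi\in X$ there is $q\in Y_h$ with $q|_\Gamma=\pi\psi$ and $a_D(q,q)\lesssim\sum_j\kappa_j\|\psi\|_{X_j}^2$. If $\int_\Gamma\psi=0$, there is $v\in Z_h$ with $v_n=\pi\psi$ and $a_S(v,v)\lesssim\mu\sum_j\|\psi\|_{X_j}^2$.*

*Proof.* For a meshed domain $\omega$, put
$$|z|_{h,\omega}^2=\|\nabla_hz\|_\omega^2+\sum_{e\text{ interior to }\omega}h_e^{-1}\|[z]\|_e^2 .$$

*Step 1: the energies.* The inverse trace inequality gives $\|\mathcal Ev-\varepsilon_h(v)\|^2\lesssim J(v,v)$. Brenner's Korn inequality [17] gives $|v|_{h,\Omega_S}^2\lesssim\|\varepsilon_h(v)\|^2+J(v,v)$ for $v$ vanishing on $\Gamma_S$. Hence
$$a_S(v,v)\simeq\mu|v|_{h,\Omega_S}^2+G^{-1}\|v_t\|_\Gamma^2 .\tag{4}$$
Elementwise integration by parts gives $\int_\Gamma v_n=b_S(I,v)$, which vanishes on $Z_h$.

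The space $U_h^D$ has no coupling between primal simplices $E$. Therefore $a_D(q,q)=\sum_Ea_E(q)$, where
$$a_E(q)=\sup\{b_D(z,q)^2/(K^{-1}z,z):\ 0\ne z\in U_h^D,\ \operatorname{supp}z\subset E\}.$$
For $K=I$ we have $a_E(q)\simeq|q|_{h,E}^2$, as in [18]. The upper bound follows from the Cauchy–Schwarz and inverse trace inequalities. For the lower bound, choose $z$ with $z\cdot n=h_e^{-1}[q]$ on dual faces and with the $\mathbb P_{k-1}$ moments of $-\nabla q$ on each subsimplex. Then $b_D(z,q)=|q|_{h,E}^2$, and $\|z\|_E\lesssim|q|_{h,E}$ by scaling.

Since $q$ has no jumps on primal faces, $a_D$ is positive definite and
$$\sum_{E\subset\omega_j}a_E(q)\simeq\kappa_j|q|_{h,\omega_j}^2 .\tag{5}$$

*Step 2: traces.* We use nodal averaging and a bubble correction, as in [19, 20]. Let $z$ be piecewise $\mathbb P_k$ on a Lipschitz polytope $\omega$ with $\Gamma_j\subset\partial\omega$.

Define a continuous piecewise $\mathbb P_k$ function $w$ by giving each Lagrange node the value of $z$ from one adjacent simplex. For nodes in $\overline{\Gamma_j}$, take the value from a face in $\Gamma_j$ containing the node. Then $\|w\|_j\lesssim\|z\|_j$. Two values of $z$ at a node differ by a sum of boundedly many jumps, so scaling gives
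$$\sum_T\big(\|\nabla(z-w)\|_T^2+h_T^{-1}\|z-w\|_{\partial T}^2\big)\lesssim|z|_{h,\omega}^2 .\tag{6}$$

For each face $e\subset\Gamma_j$, let $b_e$ be its face bubble. Choose $s_e\in\mathbb P_k(e)$ so that $b_es_e$ and $z-w$ have the same $\mathbb P_k(e)$ moments. Extend $b_es_e$ polynomially to the adjacent simplex, vanishing on its other faces, and by zero elsewhere. By scaling,
$$\|b_es_e\|_e^2+h_e\|\nabla(b_es_e)\|^2\lesssim\|z-w\|_e^2 .$$
Let $\phi$ be the trace on $\Gamma_j$ of $w+\sum_eb_es_e\in H^1(\omega)$. By (6) and the trace and Poincaré inequalities,
$$\pi\phi=z\ \text{ on }\Gamma_j,\qquad\|\phi\|_j\lesssim\|z\|_j,\qquad|\phi|_j\lesssim|z|_{h,\omega}.$$
Apply this to $z=v\cdot n|_{\Gamma_j}$ on $\Omega_S$ and to $z=q-c$ on $\omega_j$. With (4) and (5), this proves (b).

For $\omega=\Omega_i$, $i=S,D$, we have $\|w\|_{\partial\omega}\lesssim\|\nabla w\|_\omega+\|w\|_{\Gamma_i}$. With (6), this gives $\|z\|_\Gamma\lesssim|z|_{h,\Omega_i}$ whenever $z=0$ on $\Gamma_i$. This completes (a).

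*Step 3: the Darcy extension.* Extend $\psi|_{\Gamma_j}$ to $\Phi_j\in H^1(\omega_j)$ with zero trace on $\partial\omega_j\setminus\Gamma_j$, and then by zero to $\Omega_D$. On each subsimplex, let $q_j\in\mathbb P_k$ match the $\mathbb P_k$ moments of $\Phi_j$ on the primal face and its interior $\mathbb P_{k-1}$ moments.

Then $q_j\in Y_h$ vanishes outside $\omega_j$. By scaling, $|q_j|_{h,\omega_j}\lesssim\|\nabla\Phi_j\|\lesssim\|\psi\|_{X_j}$. Take $q=\sum_jq_j$ and use (5).

*Step 4: the Stokes extension.* Label the faces of a Stokes simplex $T$ as $e_0,\dots,e_d$, with normals $n_i$. Take $e_0$ to be the boundary face, if there is one.

For $1\le i\le d$, let $I_i:H^1(T)\to\mathbb P_k(T)$ preserve the moments against $\mathbb P_k(e_0)$, $\mathbb P_{k-1}(e_i)$ and $\mathbb P_{k-2}(T)$. The number of conditions is $\dim\mathbb P_k(T)$. A polynomial with zero moments is divisible by the barycentric coordinate $\lambda_0$, then by $\lambda_i$, and then vanishes. So $I_i$ is well defined.

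Define $\Pi\Phi$ on $T$ by $\Pi\Phi\cdot n_i=I_i(\Phi\cdot n_i)$ for $1\le i\le d$. It has the following properties.

- On boundary faces, $\Pi\Phi$ is the $L^2$ projection of $\Phi$ onto $\mathbb P_k^d$.
- It preserves the normal $\mathbb P_{k-1}$ moments on all faces and the interior $\mathbb P_{k-2}$ moments. Hence $b_S(sI,\Pi\Phi)=(s,\operatorname{div}\Phi)$ for every piecewise $\mathbb P_{k-1}$ function $s$.
- It reproduces constants, so $|\Pi\Phi|_{h,\Omega_S}\lesssim\|\nabla\Phi\|$ by scaling.

Take a divergence-free $\Phi$ equal to $\psi n$ on $\Gamma$ and to $0$ on $\Gamma_S$, with $\|\Phi\|_{H^1}\lesssim\|\psi\|_X$. Then $v=\Pi\Phi$ lies in $Z_h$, with $v_n=\pi\psi$ and $v_t=0$. Now (4) gives the bound in (c), independently of $G$. ∎

Every $L^2$ function is the divergence of an $H^1$ field vanishing on $\Gamma_S$. So Step 4 also shows that $\operatorname{tr}\mathcal E$ is onto, and the multiplier $\operatorname{tr}\sigma$ is uniquely determined.

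## 4. Comparing the two Robin operators

In this section and the next, $\Lambda_h$ carries the inner product $\langle\cdot,\cdot\rangle$, and $\Lambda_0=\{x\in\Lambda_h:\langle x,1\rangle=0\}$.

Let $a$ be an inner product on a finite-dimensional space, and let $\ell$ map that space linearly into $\Lambda_h$. Define $Rx=\ell w$, where
$$a(w,v)+\langle\ell w,\ell v\rangle=\langle x,\ell v\rangle\quad\text{for all }v .$$
Then $R$ is self-adjoint, and
$$\langle Rx,x\rangle=\sup_{v\ne0}\frac{\langle x,\ell v\rangle^2}{a(v,v)+\|\ell v\|_\delta^2},\qquad\langle(I-R)x,x\rangle=\min_v\big(\|x-\ell v\|_\delta^2+a(v,v)\big).\tag{7}$$
In particular $0\le R\le I$. The first identity also gives
$$\|x\|_\delta=1,\quad\|x-\ell v\|_\delta\le\tfrac12\quad\Longrightarrow\quad\langle Rx,x\rangle\ge\frac1{9+4a(v,v)} .\tag{8}$$

Let $P$ be this operator for $a_S$ on $Z_h$ with $\ell v=\delta v_n$. Let $Q$ be the one for $a_D$ on $Y_h$ with $\ell q=q|_\Gamma$. Lemma 3(a) gives $P1=0$, and (7) shows that $W=I-Q$ is positive definite. Put
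$$\hat x=x-\frac{\langle Wx,1\rangle}{\langle W1,1\rangle}1,\qquad Q_0x=x-W\hat x .$$
Then $Q_0$ is self-adjoint, $Q\le Q_0\le I$, and $Q_01=1$. Moreover,
$$\langle(I-Q_0)x,x\rangle=\min_{c\in\mathbb R}\langle W(x+c),x+c\rangle=\min_{q,c}\big(\|x-(q-c)\|_\delta^2+a_D(q,q)\big).\tag{9}$$
Both $P$ and $Q_0$ preserve $\Lambda_0$.

**Proposition 4.** *There is a constant $c_0\in(0,1)$ such that*

*(a) $P-Q\le(1-c_0)I$ on $\Lambda_h$;*

*(b) $\|P-Q_0\|\le1-c_0$ on $\Lambda_0$.*

By (7), the content is that a function well approximated at low energy from one side of $\Gamma$ can be approximated at bounded energy from the other side.

*Proof.* Put $N(\psi)^2=\sum_j\mu\delta_j^{-2}\|\psi\|_{X_j}^2$. By (2),
$$t_j:=\mu/\delta_j\le1,\qquad\mu\delta_j^{-2}\le\kappa_j,$$
and for each $j$ at least one of these is an equality.

*An approximation step.* Suppose $\phi\in\widetilde X$ satisfies
$$\|\phi\|_\delta^2+\sum_j\mu\delta_j^{-2}|\phi|_j^2\lesssim1 .\tag{10}$$
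For $0<\alpha\le1$, apply (3) with $\tau=\alpha^2t_j$. Since $t_j\le1$, we obtain $\psi\in X$ with
$$\|\phi-\psi\|_j^2+\alpha^2t_j\|\psi\|_{X_j}^2\lesssim\alpha\big(\|\phi\|_j^2+t_j|\phi|_j^2\big).$$
Divide by $\delta_j$ and sum over $j$. Given $\theta\in(0,1)$, take $\alpha$ to be a small constant times $\theta^2$. This yields
$$\|\phi-\psi\|_\delta\le\theta,\qquad N(\psi)\lesssim\theta^{-1}.\tag{11}$$
Below, implied constants do not depend on $\theta$ until $\theta$ is fixed.

*Proof of (a).* Let $\|x\|_\delta=1$, and suppose $\langle(I-P)x,x\rangle\le\theta^2$. By (7) there is $v\in Z_h$ with
$$\|x-\delta v_n\|_\delta^2+a_S(v,v)\le\theta^2 .$$
Multiply the function given by Lemma 3(b) by $\delta$. The result $\phi$ satisfies (10) and $\pi\phi=\delta v_n$. Take $\psi$ as in (11).

Let $\psi'$ equal $\psi$ on the patches where $\mu\delta_j^{-2}=\kappa_j$, and $0$ on the others. On those others $\delta_j=\mu$. By Lemma 3(a),
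$$\|x-\pi\psi'\|_\delta\le\|x-\delta v_n\|_\delta+\|\phi-\psi\|_\delta+\mu^{1/2}\|v_n\|_\Gamma\lesssim\theta .$$
Fix $\theta$ so that the left side is at most $\frac12$. Lemma 3(c) gives $q$ with trace $\pi\psi'$ and $a_D(q,q)\lesssim N(\psi)^2\lesssim1$. By (8), $\langle Qx,x\rangle\gtrsim1$.

Thus every unit vector $x$ satisfies $\langle Px,x\rangle\le1-\theta^2$ or $\langle Qx,x\rangle\gtrsim1$. Since $0\le P,Q\le I$, this proves (a).

*Proof of (b).* Since $Q_0\ge Q$, part (a) gives $P-Q_0\le(1-c_0)I$. It remains to bound $Q_0-P$ on $\Lambda_0$.

Let $x\in\Lambda_0$ have norm $1$, and suppose $\langle(I-Q_0)x,x\rangle\le\theta^2$, with a new $\theta$. Take $q,c$ attaining the minimum in (9). Lemma 3(b) gives $\phi$ with $\pi\phi=q-c$, and (10) holds because $\mu\delta_j^{-2}\le\kappa_j$. For $\psi$ as in (11),
$$\|x-\pi\psi\|_\delta\le2\theta,\qquad|\langle\psi,1\rangle|=|\langle\pi\psi-x,1\rangle|\le2\theta\|1\|_\delta .$$

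Fix $b\in X$, depending only on the geometry, with $\int_{\Gamma_j}b=|\Gamma_j|$ for every $j$. Then $\langle b,1\rangle=\|1\|_\delta^2$. Since $t_j\le1$, also $\|b\|_\delta+N(b)\lesssim\|1\|_\delta$. Hence $\psi'=\psi-\langle\psi,1\rangle\|1\|_\delta^{-2}\,b$ satisfies
$$\int_\Gamma\delta^{-1}\psi'=0,\qquad\|x-\pi\psi'\|_\delta\lesssim\theta,\qquad N(\psi')\lesssim\theta^{-1}.$$
Fix $\theta$ so that the middle quantity is at most $\frac12$. Lemma 3(c), applied to $\psi'/\delta$, gives $v\in Z_h$ with $\delta v_n=\pi\psi'$ and $a_S(v,v)\lesssim N(\psi')^2\lesssim1$. By (8), $\langle Px,x\rangle\gtrsim1$. We conclude as in (a), decreasing $c_0$ if necessary. ∎

## 5. Proof of Theorem 1

The number $c^m$ is uniquely determined because $\langle W1,1\rangle>0$. The exact solution satisfies the same flux condition, since $\int_\Gamma u_n=0$. Hence $g_D-\hat g_D^m=\widehat{\eta_D^m}$, with the hat on the right defined as in Section 4. On $\Gamma$ we therefore have
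$$\delta(u-u^m)_n=-P\eta_S^m,\qquad p-p^m=Q\,\widehat{\eta_D^m}.$$

Note that $(2Q-I)\hat x$ and $(2Q_0-I)x$ differ by a constant. Let $x^m\in\Lambda_0^2$ be the orthogonal projection of $(\eta_S^m,\eta_D^m)$, so that $\|x^m\|_\delta=|\eta^m|_\delta$. Then
$$x^{m+1}=\tfrac12(I+\mathcal R)x^m,\qquad\mathcal R=\begin{pmatrix}0&2Q_0-I\\ I-2P&0\end{pmatrix}.$$
We have $\|\mathcal R\|\le1$. By Proposition 4(b), for $x=(x_S,x_D)\in\Lambda_0^2$,
$$\langle\mathcal Rx,x\rangle=2\langle(Q_0-P)x_S,x_D\rangle\le(1-c_0)\|x\|_\delta^2 .$$
Therefore
$$\|\tfrac12(I+\mathcal R)x\|_\delta^2\le(1-c_0/2)\|x\|_\delta^2 .$$
This is the first claim, with $\rho=(1-c_0/2)^{1/2}$.

Next, test the two error equations with the errors. On the Darcy side, use $W\hat x=(I-Q_0)x\perp1$ and the fact that $Q\hat x-Q_0x$ is constant. This gives
$$\mathrm{Err}^m=\langle(P-P^2)x_S^m,x_S^m\rangle+\langle(Q_0-Q_0^2)x_D^m,x_D^m\rangle\le\tfrac14\|x^m\|_\delta^2 .\qquad∎$$

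The constant part of $\eta_S^m$ affects only the additive constant in the Stokes pressure. With bars denoting $\delta^{-1}$-weighted means on $\Gamma$,
$$\bar\eta_S^{m+1}=\tfrac12\bar\eta_S^m+\tfrac12\overline{(p-p^m)} .$$
Since $\rho>\frac12$, this part also decays at the geometric rate $\rho$.

## 6. Proof of Theorem 2

In this section $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2(\Gamma)$. Define self-adjoint operators $V\ge0$ and $D>0$ on $\Lambda_h$ as follows:

- $Vx=w_n$, where $w\in Z_h$ solves $a_S(w,v)=(x,v_n)$ for all $v\in Z_h$;
- $D^{-1}x=s|_\Gamma$, where $s\in Y_h$ solves $a_D(s,q)=(x,q)$ for all $q\in Y_h$.

The second operator is invertible because the trace map $Y_h\to\Lambda_h$ is onto. By Lemma 3(a), $\|V\|\lesssim1/\mu$ and $D\ge c_PK$.

Subtracting (1) from the exact equations gives $\eta_D^{m+1}=R_S\eta_S^m$ and $\eta_S^{m+1}=R_D\eta_D^m$, where
$$R_S=(I-\delta_pV)(I+\delta_fV)^{-1},\qquad R_D=(I-\delta_fD)(I+\delta_pD)^{-1}.$$

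### 6.1 The upper bound

The parameter (2) is now $\delta=\sqrt{\mu/K}=\epsilon\delta_p$. The operators of Section 4 are
$$I-P=(I+\epsilon\delta_pV)^{-1},\qquad Q=(I+\epsilon\delta_pD)^{-1}.$$
Put $A=rR_S$ and $B=R_D/r$, where $1/r=1+c_P\epsilon$.

An eigenvalue $a\ge0$ of $\delta_fV$ gives the eigenvalue $(r-a)/(1+a)$ of $A$. Since $1-r\ge c_P\epsilon/2$,
$$1-\Big(\frac{r-a}{1+a}\Big)^2=\frac{(1+r)(1-r+2a)}{(1+a)^2}\ge\frac{c_P\epsilon}{2(1+\epsilon a)} .$$
As $\delta_f\le\delta_p$, it follows that $I-A^2\ge\frac12c_P\epsilon(I-P)$.

An eigenvalue $b$ of $\delta_pD$ satisfies $b\ge c_P\epsilon$, and gives the eigenvalue $(1+c_P\epsilon-b)/(1+b)$ of $B$. We have
$$1-\Big(\frac{1+c_P\epsilon-b}{1+b}\Big)^2=\frac{(2+c_P\epsilon)(2b-c_P\epsilon)}{(1+b)^2}\ge\frac{b}{1+b^2}\ge\frac{c_P\epsilon}{1+\epsilon b}.$$
Thus $I-B^2\ge c_P\epsilon\,Q$.

In particular $\|A\|,\|B\|\le1$. Adding the two bounds and using Proposition 4(a),
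$$2I-A^2-B^2\ge\nu I,\qquad\nu=c_0c_P\epsilon/2 .$$
Let $y=Ax$. Since $\|x\|^2-2\|y\|^2+\|Ay\|^2=\|(I-A^2)x\|^2\ge0$,
$$\|x\|^2-\|By\|^2\ge2\|y\|^2-\|Ay\|^2-\|By\|^2\ge\nu\|y\|^2\ge\nu\|By\|^2 .$$
So $\|R_DR_S\|=\|BA\|\le(1+\nu)^{-1/2}\le1-\nu/4$. The adjoint $R_SR_D$ has the same norm.

The bound on $\mathrm{Err}^m$ follows by testing the error equations with the errors and applying Young's inequality. This proves (a).

### 6.2 The lower bound

The constant $M$ will be chosen large. We may assume $M\epsilon<1$, so that $\epsilon\le\frac12$.

**Step 1: $\liminf_{h\to0}\varrho_h\ge r$.** In this step all parameters except $h$ are fixed, and bounds may depend on them.

By Lemma 3(a,b), $V$ and $D^{-1}$ map the unit ball of $\Lambda_h$ into $\pi\mathcal B$, where $\mathcal B$ is a fixed bounded subset of $\widetilde X$. The set $\mathcal B$ is precompact in $L^2(\Gamma)$. So both operators are uniformly bounded, and for each $\alpha>0$ the number of their eigenvalues above $\alpha$ is bounded independently of $h$.

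Since $n_h=\dim\Lambda_h\to\infty$, it follows that $\operatorname{tr}V+\operatorname{tr}D^{-1}=o(n_h)$. Moreover,
$$0\le I-R_S\le(\delta_f+\delta_p)V,\qquad0\le R_D+rI\le(1+r)\delta_p^{-1}D^{-1}.$$
Hence $\operatorname{tr}(R_DR_S)/n_h\to-r$, which proves the claim.

From now on we may therefore assume
$$1-r>M\epsilon .\tag{12}$$
In particular $\Delta:=\delta_p-\delta_f>0$.

**Step 2: test functions.** For $y\in\operatorname{ran}V$, put
$$S(y)=\min\{\|z\|^2:V^{1/2}z=y\}=\min\{a_S(v,v):v\in Z_h,\ v_n=y\}.$$
Similarly, $(Dy,y)=\min\{a_D(q,q):q|_\Gamma=y\}$.

We claim that, for fixed $t\in(0,1]$ and all sufficiently small $h$, there is a unit vector $y_t\in\operatorname{ran}V$ with
$$S(y_t)\lesssim\frac\mu t,\qquad(Dy_t,y_t)\lesssim\frac Kt,\qquad(Vy_t,y_t)\lesssim\frac t\mu,\qquad(D^{-1}y_t,y_t)\lesssim\frac tK .\tag{13}$$

Fix a smooth function $\chi$ of mean zero and norm one, supported in a ball inside $\Gamma_1$. Take the centre of the ball as origin, and let $\chi_t(x)=t^{-(d-1)/2}\chi(x/t)$. Interpolation gives $\|\chi_t\|_{X_1}^2\lesssim1/t$. The fractional Poincaré inequality on the scaled ball gives $|(\chi_t,\phi)|\lesssim t^{1/2}|\phi|_1$.

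For small $h$ we have $\|\pi\chi_t-\chi_t\|\le t^{1/2}/2$. Set $y_t=\pi\chi_t/\|\pi\chi_t\|$. Lemma 3(c) shows that $y_t\in\operatorname{ran}V$ and gives the first two bounds in (13). Also,
$$|(y_t,\pi\phi)|=|(y_t,\phi)|\lesssim t^{1/2}(|\phi|_1+\|\phi\|_1).$$
The last two bounds now follow from Lemma 3(a,b) and the identities
$$(Vy,y)=\sup_v\frac{(y,v_n)^2}{a_S(v,v)},\qquad(D^{-1}y,y)=\sup_q\frac{(y,q)^2}{a_D(q,q)} .$$

**Step 3: locating real eigenvalues.** A number $\lambda$ is an eigenvalue of $R_DR_S$ exactly when
$$L(\lambda)=(I-\delta_fD)(I-\delta_pV)-\lambda(I+\delta_pD)(I+\delta_fV)$$
is singular. Define
$$F_\lambda(\xi)=\frac{\delta_p+\lambda\delta_f-(1-\lambda)\delta_f\delta_p\xi}{1-\lambda-(\delta_f+\lambda\delta_p)\xi},\qquad H_\lambda(\xi)=\frac{1-\lambda-(\delta_p+\lambda\delta_f)\xi}{\delta_f+\lambda\delta_p-(1-\lambda)\delta_f\delta_p\xi}.$$
Expanding gives two factorizations, each valid when its denominator is invertible:
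$$
\begin{aligned}
L(\lambda)&=\big[1-\lambda-(\delta_f+\lambda\delta_p)D\big]\,\big(I-F_\lambda(D)V\big)\\
&=\big(H_\lambda(V)-D\big)\,\big[\delta_f+\lambda\delta_p-(1-\lambda)\delta_f\delta_pV\big].
\end{aligned}
$$
Consequently, a compact real interval contains an eigenvalue of $R_DR_S$ in either of the following cases.

- **(F)** The denominator of $F_\lambda(D)$ is invertible throughout the interval. At one endpoint $F_\lambda(D)\le0$. At the other, $(F_\lambda(D)y,y)\ge S(y)$ for some nonzero $y\in\operatorname{ran}V$.
- **(H)** The denominator of $H_\lambda(V)$ is invertible throughout the interval. At one endpoint $H_\lambda(V)\le0$. At the other, $(H_\lambda(V)y,y)\ge(Dy,y)$ for some $y\ne0$.

In case (F), the largest eigenvalue of the symmetric operator $V^{1/2}F_\lambda(D)V^{1/2}$ takes the value $1$ by continuity. In case (H), the largest eigenvalue of $H_\lambda(V)-D$ takes the value $0$.

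**Step 4: a dichotomy.** Fix $h$ so small that (13) holds for $t=1$ and $t=\epsilon^2$. We show that $\varrho_h\ge1-\epsilon$. We may assume $\varrho_h<1$.

For $\lambda\le-1$ and $\xi\ge0$, the denominator of $F_\lambda$ is positive. Also $F_\lambda\to-\delta_f$ as $\lambda\to-\infty$. There is no eigenvalue in $(-\infty,-1]$, so (F) forces $(F_{-1}(D)y_1,y_1)<S(y_1)$.

The function
$$F_{-1}(\xi)=\frac{\Delta-2\delta_f\delta_p\xi}{2+\Delta\xi}$$
is convex on $[0,\infty)$. Put $s_1=S(y_1)\lesssim\mu$ and $d_1=(Dy_1,y_1)\lesssim K$. Jensen's inequality gives $F_{-1}(d_1)<s_1$, that is,
$$\Delta(1-s_1d_1)<2s_1+2\delta_f\delta_pd_1 .$$
Since $s_1d_1\lesssim\epsilon^4<M^{-4}$, we have $s_1d_1\le\frac12$ for large $M$. Divide by $\delta_p$ and use (12) to get $M\epsilon\lesssim\mu/\delta_p+K\delta_f$. Hence
$$K\delta_f\gtrsim M\epsilon\qquad\text{or}\qquad\mu/\delta_p\gtrsim M\epsilon,$$
with constants independent of $M$. In both cases we find an eigenvalue in $[1-\epsilon,1]$, using $y=y_{\epsilon^2}$.

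**Step 5: the case $K\delta_f\gtrsim M\epsilon$.** For large $M$, every $\xi\in\operatorname{spec}D$ satisfies $\delta_f\xi\ge c_PK\delta_f\ge\epsilon$. So for $\lambda\in[1-\epsilon,1]$, the negative of the denominator of $F_\lambda(\xi)$ lies in $[\delta_p\xi/2,\,2\delta_p\xi]$. Therefore
$$F_1(\xi)=-\frac1\xi,\qquad F_{1-\epsilon}(\xi)\ge\frac{\epsilon\delta_f}2-\frac4\xi .$$
By (13) and $\mu K=\epsilon^4$, we have $S(y)+4(D^{-1}y,y)\lesssim\epsilon^2/K$. On the other hand, $\epsilon\delta_f/2\gtrsim M\epsilon^2/K$. So (F) applies for large $M$.

**Step 6: the case $\mu/\delta_p\gtrsim M\epsilon$.** For large $M$, every $\xi\in\operatorname{spec}V$ satisfies $\epsilon\delta_p\xi\le1$. So for $\lambda\in[1-\epsilon,1]$, the denominator of $H_\lambda(\xi)$ lies in $[\delta_p/2,\,2\delta_p]$. Therefore
$$H_1(\xi)=-\xi,\qquad H_{1-\epsilon}(\xi)\ge\frac{\epsilon}{2\delta_p}-4\xi .$$
By (13), we have $(Dy,y)+4(Vy,y)\lesssim\epsilon^2/\mu$. On the other hand, $\epsilon/(2\delta_p)\gtrsim M\epsilon^2/\mu$. So (H) applies for large $M$. This proves (b). ∎

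## 7. Consequences and scope

**Krylov acceleration.** Modulo constants, the interface equation has the form $(I-\mathcal R)g=f$. Section 5 shows that $\|I-\frac12(I-\mathcal R)\|\le\rho$. Hence GMRES in the inner product $\langle\cdot,\cdot\rangle$, with any restart length, reduces the residual by at least the factor $\rho$ at every step.

**Other discretizations.** The proof of Theorem 1 uses the scheme only through its reduced form (1) and Lemma 3. It therefore applies to any discretization with these properties. It also applies to the undiscretized problem, with $\Lambda_h=L^2(\Gamma)$ and $\pi=I$, where Lemma 3 reduces to the Korn, trace and extension theorems.

**Scope.** The constants are not computed explicitly. Uniformity in $\mu$ refers to the penalty $\gamma=\gamma_0\mu$ with $\gamma_0$ fixed. The lower bound in Theorem 2 concerns Robin parameters that do not depend on $h$.
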